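\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Op}{\mathcal{O}_\prec}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\m}{\vect{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{hs}}}
\newcommand{\fr}[1]{\lVert #1\rVert_{\mathrm{F}}}
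\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of Eigenstate Thermalization\\ for Wigner-type Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Riabov established the Eigenstate Thermalization Hypothesis in the bulk spectrum of Wigner-type matrices, with the optimal error for observables of any rank. We give a short proof of their theorem, with the same assumptions and the same error term. The only probabilistic inputs are the single-resolvent local law and eigenvalue rigidity. We estimate the derivative of a two-resolvent trace in the spectral parameter, for which one integration by parts and the Cauchy--Schwarz inequality suffice. No stochastic flow, Green function comparison or higher cumulant is needed.
\end{abstract}

\section{Introduction}

According to the \emph{Eigenstate Thermalization Hypothesis (ETH)} of Deutsch \cite{Deutsch} and Srednicki \cite{Srednicki}, an observable written in the eigenbasis of a chaotic Hamiltonian is nearly diagonal, and its diagonal entries depend only on the energy. For the eigenvectors $\vect{u}_j$ of an $N\times N$ Wigner matrix and a deterministic matrix $B$, Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES21} proved that
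\[
 \bigl|\av{\vect{u}_j,B\vect{u}_k}-\delta_{jk}\av{B}\bigr|\le N^{-1/2+\varepsilon}\norm{B},\qquad \av{B}:=N^{-1}\Tr B,
\]
with very high probability. The operator norm was later replaced by the optimal norm $\av{|B|^2}^{1/2}$, first in the bulk \cite{CESrank} and then in the whole spectrum \cite{CEH}. Operator norm bounds were also obtained for deformed ensembles \cite{CEHK,CEHS} and for generalized Wigner matrices whose variance matrix has a flat square root \cite{ADXY}.

Erd\H{o}s and Riabov \cite{ER} proved the optimal bulk estimate for \emph{Wigner-type} matrices. These have independent entries and a general variance profile $S$, which may contain large blocks of zeros. Their result is Theorem \ref{th:ETH} below. Its proof in \cite{ER} starts from global laws for chains of up to three resolvents. These are transported along an Ornstein--Uhlenbeck flow coupled to a characteristic flow of vector-valued spectral parameters. This step requires a stochastic Gronwall estimate and a system of four master inequalities. The Gaussian component is then removed by Green function comparison. The same strategy was subsequently used for band matrices \cite{ERband} and sample covariance matrices \cite{Nyk}. Two-resolvent local laws also give ETH for correlated matrices, including at edges and cusps \cite{EHR}, in a mean-field setting that excludes zero blocks. A weak, averaged form of ETH for polynomials of Wigner matrices was derived by cumulant expansion in \cite{GHW}.

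In this paper we deduce Theorem \ref{th:ETH} directly from the local law for one resolvent. As in the earlier works, the task is to bound
\[
 Q=\av{G_1AG_2A^*},\qquad G_i=(H-z_i)^{-1},
\]
for a suitably centered observable $A$, when $\eta=|\im z_i|$ is slightly above $N^{-1}$. The new point is to integrate by parts in the derivative
\[
 \partial_{z_1}Q=\av{G_1AG_2A^*G_1}
\]
instead of in $Q$, and to open the trace between the two adjacent copies of $G_1$. No observable stands at this place, which has two consequences. First, the operator to be inverted is the stability operator at $(z_1,z_1)$, whose inverse is bounded in the bulk. Second, all second-order terms involve only matrices with a resolvent at both ends. For such matrices the Cauchy--Schwarz inequality is accurate enough, so it does not matter that $S$ fails to factorize. The rest of the expansion is a Taylor remainder, which we bound in absolute value.

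Given an a priori bound of size $\Lambda^2$ on $Q$, we find that $|\partial_\eta Q|$ is at most $N^{-c}\Lambda^2/\eta$. Integration in $\eta$ costs only a logarithm, so the bound improves itself, and finitely many repetitions finish the proof. The real and complex cases are treated together, without any condition on $\E H_{ab}^2$. We prove only an upper bound on $Q$. The finer information in \cite{ER}, namely the deterministic approximation of $Q$ and the optimal size of its fluctuation, is not needed for ETH and is not reproved here.

Several ingredients come from earlier work. The reduction of ETH to a self-improving bound on $Q$ is due to \cite{CES21}. The use of $|G|$ and of its integral representation through $\im G$ to shorten resolvent chains follows \cite{CESopt,CEH}, and energy-dependent centering follows \cite{CEHK,CEHS}. Integration by parts for resolvents goes back to \cite{KKP}, and we use it in the high-moment form of \cite{LS,HKR}. From \cite{ER} we take the idea of treating the rows of $S$ as bounded observables in a preliminary step. Our stability lemma is a variant of bounds in \cite{AEKqve,LLS,ER}. Its proof uses the saturated self-energy operator of \cite{AEKqve,LLS} and, as in \cite{ER}, the difference of two Dyson equations. Only the results collected in Proposition \ref{prop:inputs} are used without proof.

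\subsection{Notations}
The indices $a,b$ run over $\{1,\dots,N\}$, the vectors $\vect{e}_a$ form the standard basis, and $\vect{1}:=(1,\dots,1)$. Products, quotients, absolute values and inequalities of vectors are understood entrywise. We write $\av{\vect{x},\vect{y}}:=\sum_a\overline{x_a}y_a$ and $\av{\vect{x}}:=N^{-1}\sum_a x_a$. For a matrix $B$, we let $\norm{B}$ be the operator norm, and we set
\[
 |B|:=(B^*B)^{1/2},\qquad \fr{B}:=(\Tr B^*B)^{1/2},\qquad \hs{B}:=\av{|B|^2}^{1/2}=N^{-1/2}\fr{B}.
\]
The upper half-plane is $\mathbb{H}$. The constants implicit in $\lesssim$, $\sim$ and $\mathcal{O}$ may depend on the constants in Definition \ref{def:WT} and on fixed parameters such as $\kappa$, $\varepsilon$ and $p$ below, but not on $N$.

\section{Main Results}

We use the model of \cite{AEKuniv} under the assumptions of \cite{ER}.

\begin{Def}[Wigner-type Matrices]\label{def:WT}
Let $H=\diag(\mathfrak{a})+W$ be a real symmetric or complex Hermitian $N\times N$ matrix. Here $\mathfrak{a}\in\mathbb{R}^N$ is deterministic with $\norm{\mathfrak{a}}_\infty\le C$, and the entries $(W_{ab})_{a\le b}$ are independent and centered. Put $S_{ab}:=\E|W_{ab}|^2$. For $z\in\mathbb{C}\setminus\mathbb{R}$, let $\m(z)$ be the unique solution of the vector Dyson equation
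\begin{equation}\label{eq:VDE}
 -\frac{1}{\m(z)}=z\vect{1}-\mathfrak{a}+S\m(z),\qquad (\im z)\im\m(z)>0.
\end{equation}
We call $H$ a Wigner-type matrix if, for all $a,b$, all $p\in\mathbb{N}$ and all $z$,
\begin{gather}
 S_{ab}\le C/N,\qquad (S^L)_{ab}\ge c/N, \tag{A}\label{as:A}\\
 \E|W_{ab}|^p\le C_pN^{-p/2}, \tag{B}\label{as:B}\\
 \norm{\m(z)}_\infty\le C. \tag{C}\label{as:C}
\end{gather}
The positive constants $c,C,C_p$ and the integer $L$ do not depend on $N$.
\end{Def}

Let $G(z):=(H-z)^{-1}$ and $M(z):=\diag(\m(z))$. For real $E$ we write $M(E):=M(E+\ii0)$. The self-consistent density $\rho$ and its quantiles $\gamma_j$ are given by
\[
 \rho(E):=\frac1\pi\av{\im M(E)},\qquad \int_{-\infty}^{\gamma_j}\rho(x)\,\dd x=\frac jN .
\]

\begin{Def}[Stochastic Domination]
For families of non-negative random variables, $X\prec Y$ means that for all $\xi,\nu>0$ we have $\mathbb{P}(X>N^\xi Y)\le N^{-\nu}$ when $N\ge N_0(\xi,\nu)$, uniformly in the parameters of the family. We write $X=\Op(Y)$ if $|X|\prec Y$.
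\end{Def}

The relation $\prec$ is preserved by finite products, and by sums and maxima of polynomially many terms. For polynomially bounded $X$ and deterministic $Y\ge N^{-C}$, it is equivalent to $\norm{X}_{L^p}\lesssim N^\xi Y$ for all fixed $p$ and $\xi$. By Minkowski's inequality, such bounds may therefore be integrated over a parameter.

\begin{theorem}[Eigenstate Thermalization, {\cite[Theorem 2.3]{ER}}]\label{th:ETH}
Let $H$ be a Wigner-type matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and orthonormal eigenvectors $\vect{u}_1,\dots,\vect{u}_N$. Fix $\kappa>0$. Then
\begin{equation}\label{eq:ETH}
 \biggl|\av{\vect{u}_j,B\vect{u}_k}-\delta_{jk}\frac{\av{\im M(\gamma_j)B}}{\pi\rho(\gamma_j)}\biggr|\prec\frac{\av{|B|^2}^{1/2}}{\sqrt N},
\end{equation}
uniformly in deterministic matrices $B$ and in indices $j,k$ with $\rho(\gamma_j),\rho(\gamma_k)\ge\kappa$.
\end{theorem}

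\subsection{Single-Resolvent Inputs}
For $\kappa>0$, define the bulk and the corresponding spectral domain by
\[
 \cI_\kappa:=\{E\in\mathbb{R}:\rho(E)\ge\kappa\},\qquad
 \D_\kappa:=\{z\in\mathbb{C}:\re z\in\cI_\kappa,\ 0<|\im z|\le1\}.
\]
We rely on the following published results, which are also inputs of \cite{ER}.

\begin{prop}[Known Results]\label{prop:inputs}
Let $H$ be a Wigner-type matrix.
\begin{itemize}
\item[(i)] \textup{(\cite[Theorems 2.1, 2.6 and Propositions 5.4, 7.1]{AEKqve})} The function $\m$ is analytic in $\mathbb{H}$ and uniformly $1/3$-H\"older continuous in $\overline{\mathbb{H}}$. The function $\av{M(z)}$ is the Stieltjes transform of the probability density $\rho$, whose support is bounded uniformly in $N$. For $z\in\mathbb{H}$ with $|z|\lesssim1$ we have $|m_a(z)|\sim1$ and $\im m_a(z)\sim\av{\im M(z)}$.
\item[(ii)] \textup{(\cite[Theorem 2.5, Corollary 2.6 and Remark 2.9]{EKS}, see also \cite{AEKuniv})} Fix $\kappa,\varepsilon>0$. Uniformly in $z\in\D_\kappa$ with $\eta:=|\im z|\ge N^{-1+\varepsilon}$, in deterministic vectors $\vect{x},\vect{y}$ and in deterministic diagonal matrices $D$,
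\begin{equation}\label{eq:locallaw}
 \bigl|\av{\vect{x},(G(z)-M(z))\vect{y}}\bigr|\prec\frac{\norm{\vect{x}}_2\norm{\vect{y}}_2}{\sqrt{N\eta}},\qquad
 \bigl|\av{(G(z)-M(z))D}\bigr|\prec\frac{\norm{D}}{N\eta}.
\end{equation}
Moreover, $|\lambda_j-\gamma_j|\prec N^{-1}$ uniformly in $j$ with $\gamma_j\in\cI_\kappa$.
\end{itemize}
\end{prop}

We note two consequences. By H\"older continuity, there is an $N$-independent $r\in(0,1]$ such that
\begin{equation}\label{eq:r}
 [E-r,E+r]\subset\cI_{\kappa/2},\qquad E\in\cI_\kappa .
\end{equation}
Hence $|\av{\im M(z)}|\ge\kappa\arctan r$ on $\D_\kappa$, and so
\begin{equation}\label{eq:m}
 |m_a(z)|\sim|\im m_a(z)|\sim1,\qquad z\in\D_\kappa .
\end{equation}
Next, let $B$ be any deterministic matrix. Averaging the first bound in \eqref{eq:locallaw} over $(\vect{x},\vect{y})=(\vect{e}_a,B\vect{e}_a)$ gives
\begin{equation}\label{eq:weakav}
 \bigl|\av{(G(z)-M(z))B}\bigr|\prec\frac{\hs{B}}{\sqrt{N\eta}} .
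\end{equation}

\subsection{Two-Resolvent Bound}
For $E\in\cI_\kappa$ put
\[
 \mu_E(B):=\frac{\av{\im M(E)B}}{\pi\rho(E)} .
\]
Then $\mu_E(I)=1$ and $|\mu_E(B)|\lesssim\hs{B}$.

\begin{Def}[Regular Observables]\label{def:reg}
A deterministic matrix $A$ is $E$-regular if $\mu_E(A)=0$. For $\kappa>0$ and $0<\varepsilon<1/2$, a triple $(z_1,z_2,A)$ is $(\kappa,\varepsilon)$-admissible if
\[
 z_1,z_2\in\D_\kappa,\qquad |\im z_1|=|\im z_2|\ge N^{-1+\varepsilon},\qquad A\text{ is }(\re z_1)\text{-regular},\qquad \hs{A}\le1 .
\]
For such a triple we write $E_i:=\re z_i$, $\eta:=|\im z_i|$ and $G_i:=G(z_i)$.
\end{Def}

Admissibility is preserved when either spectral parameter is conjugated. Our main technical result is the following bound.

\begin{theorem}[Two-Resolvent Bound]\label{th:2G}
Fix $\kappa>0$ and $0<\varepsilon<1/2$. Uniformly in $(\kappa,\varepsilon)$-admissible triples,
\[
 \av{|G_1|A|G_2|A^*}\prec1 .
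\]
\end{theorem}

\subsection{Proof of Eigenstate Thermalization}
\begin{proof}[Proof of Theorem \ref{th:ETH}]
The matrix $A:=B-\mu_{\gamma_j}(B)I$ is $\gamma_j$-regular and satisfies $\hs{A}\lesssim\hs{B}$. The left-hand side of \eqref{eq:ETH} equals $|\av{\vect{u}_j,A\vect{u}_k}|$. Let $\eta:=N^{-1+\varepsilon}$, $z_1:=\gamma_j+\ii\eta$ and $z_2:=\gamma_k+\ii\eta$. By the spectral theorem and Theorem \ref{th:2G},
\[
 \frac1N\,\frac{|\av{\vect{u}_j,A\vect{u}_k}|^2}{|\lambda_j-z_1||\lambda_k-z_2|}\le\av{|G_1|A|G_2|A^*}\prec\hs{B}^2 .
\]
Rigidity gives $|\lambda_j-z_1||\lambda_k-z_2|\prec\eta^2$. Thus $|\av{\vect{u}_j,A\vect{u}_k}|^2\prec N^{-1+2\varepsilon}\hs{B}^2$, and $\varepsilon$ is arbitrarily small.
\end{proof}

\section{Proof of the Two-Resolvent Bound}
Fix $0<\varepsilon<1/2$. We call a deterministic $\Lambda=\Lambda_N\ge1$ a \emph{control parameter} if, for every fixed $\kappa>0$,
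\begin{equation}\label{eq:control}
 \av{|G_1|A|G_2|A^*}\prec\Lambda^2
\end{equation}
uniformly in $(\kappa,\varepsilon)$-admissible triples. The next two statements turn one control parameter into a better one. They are proved in Sections \ref{sec:master} and \ref{sec:abs}, respectively.

\begin{prop}[Master Inequality]\label{prop:master}
Let $\Lambda$ be a control parameter. For every fixed $\kappa>0$, uniformly in $(\kappa,\varepsilon)$-admissible triples,
\begin{equation}\label{eq:master}
 |\av{G_1AG_2A^*}|\prec N^{2\varepsilon}+N^{-\varepsilon/6}\Lambda^2 .
\end{equation}
\end{prop}

\begin{lemma}[Absolute Values]\label{lem:abs}\leavevmode
\begin{itemize}
\item[(i)] We have $\av{\vect{x},|G(z)|\vect{x}}\prec\norm{\vect{x}}_2^2$, uniformly in deterministic $\vect{x}$ and in $z\in\D_\kappa$ with $|\im z|\ge N^{-1+\varepsilon}$.
\item[(ii)] Let $\Lambda\ge1$ be deterministic. Suppose that for every fixed $\kappa>0$ we have $|\av{G_1AG_2A^*}|\prec\Lambda^2$ uniformly in $(\kappa,\varepsilon)$-admissible triples. Then $\Lambda$ is a control parameter.
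\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:2G}]
Since $\norm{G_i}\le N$, the number $\Lambda_0:=N$ is a control parameter. By Proposition \ref{prop:master} and Lemma \ref{lem:abs}(ii), so is each fixed term of the sequence defined by $\Lambda_{l+1}^2:=N^{2\varepsilon}+N^{-\varepsilon/6}\Lambda_l^2$. For $l=\lceil12/\varepsilon\rceil$ we have $\Lambda_l^2\lesssim N^{2\varepsilon}$. A $(\kappa,\varepsilon)$-admissible triple is also $(\kappa,\varepsilon')$-admissible for every $\varepsilon'\in(0,\varepsilon)$. Therefore $\av{|G_1|A|G_2|A^*}\prec N^{2\varepsilon'}$ for all such $\varepsilon'$, which is the claim.
\end{proof}

\section{Master Inequality. Proof of Proposition \ref{prop:master}}\label{sec:master}
We fix $\kappa$, $\varepsilon$ and a control parameter $\Lambda$. All estimates are uniform in the admissible triple $(z_1,z_2,A)$. We set
\[
 \widehat A:=\frac{A}{\sqrt N\Lambda},\qquad \theta:=\sqrt\eta+\frac1{\sqrt{N\eta}},
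\]
so that $N^{-1/2}\le\theta\le2$.

\subsection{Inputs for the Proof of the Master Inequality}
For a matrix $R$, let $\cS[R]$ be the diagonal matrix with entries
\begin{equation}\label{eq:S}
 \cS[R]_{aa}:=\sum_bS_{ab}R_{bb}=\av{RS^{(a)}},\qquad S^{(a)}:=N\diag\bigl((S_{ab})_{b=1}^N\bigr).
\end{equation}
Note that $\norm{S^{(a)}}\lesssim1$ and $\Tr(\cS[R]R')=\Tr(R\,\cS[R'])$. We use the two-body stability operator in the symmetric form
\[
 \cL_{z,z'}\vect{y}:=\frac{\vect{y}}{\m(z)\m(z')}-S\vect{y},\qquad \vect{y}\in\mathbb{C}^N .
\]
Subtracting two copies of \eqref{eq:VDE}, and differentiating \eqref{eq:VDE}, we get
\begin{equation}\label{eq:Lid}
 \cL_{z,z'}\bigl(\m(z)-\m(z')\bigr)=(z-z')\vect{1},\qquad \cL_{z,z}\m'(z)=\vect{1}.
\end{equation}
The following deterministic lemma is proved in Section \ref{sec:stab}.

\begin{lemma}[Stability]\label{lem:stab}
Let $z,z'\in\D_\kappa$. Then $\cL_{z,z'}$ is invertible. The bound
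\begin{equation}\label{eq:stab}
 \norm{\cL_{z,z'}^{-1}\vect{d}}_\infty\lesssim\norm{\vect{d}}_\infty
\end{equation}
holds if $z$ and $z'$ lie in the same half-plane, and also if $\diag(\vect{d})$ is $(\re z)$-regular. Moreover, if $E\in\cI_\kappa$ and $B$ is $E$-regular, then
\begin{equation}\label{eq:lip}
 |\av{\im M(z)B}|\lesssim|z-E|\,\hs{B},\qquad z\in\D_\kappa\cup\cI_\kappa .
\end{equation}
\end{lemma}

Next we describe the products of resolvents that occur in the proof.

\begin{Def}[Chains]\label{def:chain}
A chain of length $n\le4$ is a product
\[
 K=G(\zeta_1)B_1G(\zeta_2)\cdots B_{n-1}G(\zeta_n),\qquad \zeta_i\in\{z_1,\bar z_1,z_2,\bar z_2\},
\]
in which every link $B_i$ is deterministic and of one of the following types:
\begin{itemize}
\item[(a)] $B_i=\widehat A$, with $\re\zeta_i=E_1$ and $\re\zeta_{i+1}=E_2$;
\item[(b)] $B_i=\widehat A^*$, with $\re\zeta_i=E_2$ and $\re\zeta_{i+1}=E_1$;
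\item[(c)] $\norm{B_i}\lesssim\eta$.
\end{itemize}
The chain is marked if it has a link of type (a) or (b). For $i\le j$, we write $K_{[i,j]}:=G(\zeta_i)B_i\cdots G(\zeta_j)$ for its subchains.
\end{Def}

The adjoint of a marked chain is a marked chain. The hypothesis \eqref{eq:control} enters only through the next lemma.

\begin{lemma}[Chain Bounds]\label{lem:chain}
Every chain satisfies
\begin{equation}\label{eq:anychain}
 \max_{a,b}|K_{ab}|\prec1,\qquad \fr{K}\prec\sqrt{N/\eta}.
\end{equation}
If $K$ is marked and $B$ is deterministic, then
\begin{equation}\label{eq:marked}
 \fr{K}\prec1/\eta,\qquad \sum_a|(KB)_{aa}|\prec\sqrt{N/\eta}\,\hs{B}.
\end{equation}
\end{lemma}

\begin{proof}
Write each resolvent as $|G|^{1/2}U|G|^{1/2}$ with $U$ unitary. The matrix $|G(\zeta_i)|^{1/2}B_i|G(\zeta_{i+1})|^{1/2}$ has operator norm $\mathcal{O}(1)$ for a link of type (c). For a link of type (a) or (b), its squared Frobenius norm is $\Lambda^{-2}\av{|G_1|A|G_2|A^*}\prec1$. Thus
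\[
 K=|G(\zeta_1)|^{1/2}Z\,|G(\zeta_n)|^{1/2},
\]
where $\norm{Z}\prec1$, and $\fr{Z}\prec1$ if $K$ is marked. We have $\norm{|G|^{1/2}}\le\eta^{-1/2}$. Lemma \ref{lem:abs}(i) gives $\norm{|G|^{1/2}\vect{e}_a}_2\prec1$ and, column by column, $\fr{|G|^{1/2}B}\prec\sqrt N\hs{B}$. The first three bounds follow. For the last one, the Cauchy--Schwarz inequality gives
\[
 \sum_a|(KB)_{aa}|\le\fr{|G(\zeta_1)|^{1/2}Z}\,\fr{|G(\zeta_n)|^{1/2}B}\prec\eta^{-1/2}\sqrt N\hs{B}.\qedhere
\]
\end{proof}

The last input is the only place where we integrate by parts. It is proved in Section \ref{sec:loop}.

\begin{lemma}[Loop Estimate]\label{lem:loop}
Let $K$ be a marked chain of length $n\in\{2,3\}$, and let $\vect{y}$ be deterministic with $\norm{\vect{y}}_\infty\lesssim1$. Put
\begin{gather*}
 Y:=\diag\bigl(\vect{y}/\m(\zeta_n)\bigr),\qquad D:=\diag\bigl(\cL_{\zeta_1,\zeta_n}\vect{y}\bigr),\\
 \cR:=\Tr\bigl(B_1K_{[2,n]}Y\bigr)+\sum_{1<j<n}\Tr\bigl(\cS[K_{[1,j]}]K_{[j,n]}Y\bigr).
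\end{gather*}
If $\eta\cR=\mathfrak{c}+\Op(\theta)$ for a deterministic number $\mathfrak{c}=\mathcal{O}(N)$, then
\[
 \eta\Tr(KD)=\mathfrak{c}+\Op(\theta^{1/3}).
\]
\end{lemma}

\subsection{Proof of the Master Inequality}
We apply Lemma \ref{lem:loop} twice. The case $n=2$ controls $\cS[G_1AG_2]$. With this bound, the case $n=3$ controls the derivative of $\av{G_1AG_2A^*}$.

\begin{proof}[Proof of Proposition \ref{prop:master}]
\textbf{Step 1.} We show that
\begin{equation}\label{eq:step1}
 \norm{\cS[G_1AG_2]}+\norm{\cS[G_2A^*G_1]}\prec\Psi,\qquad \Psi:=1+\frac{\Lambda}{\sqrt N\eta}.
\end{equation}
Take $K=G_1\widehat AG_2$ in Lemma \ref{lem:loop}. By \eqref{eq:weakav} and $\Lambda\ge1$,
\[
 \eta\cR=\frac{\sqrt N\eta}{\Lambda}\av{G_2YA}=\frac{\sqrt N\eta}{\Lambda}\av{\diag(\vect{y})A}+\Op(\sqrt\eta).
\]
The lemma therefore applies. Since $\theta\le2$, it gives
\begin{equation}\label{eq:n2}
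 \bigl\langle G_1AG_2\diag(\cL_{z_1,z_2}\vect{y})\bigr\rangle=\av{\diag(\vect{y})A}+\Op\Bigl(\frac{\Lambda}{\sqrt N\eta}\Bigr)\qquad\text{if }\norm{\vect{y}}_\infty\lesssim1 .
\end{equation}
Let $D$ be deterministic and diagonal with $\norm{D}\lesssim1$. By \eqref{eq:n2} and Lemma \ref{lem:stab}, the bound
\begin{equation}\label{eq:GAGD}
 |\av{G_1AG_2D}|\prec\Psi
\end{equation}
holds if $z_1,z_2$ lie in the same half-plane, and also if $D$ is $E_1$-regular. As $D-\mu_{E_1}(D)I$ is $E_1$-regular, the general case of \eqref{eq:GAGD} reduces to $D=I$ with $z_1,z_2$ in opposite half-planes.

To treat this case, apply \eqref{eq:n2} to the admissible triple $(z,z,A)$, where $z=E_1\pm\ii s$ and $\eta\le s\le1$. Choose $\vect{y}=\m'(z)$, which is bounded by \eqref{eq:Lid} and \eqref{eq:stab}. The result is
\[
 \bigl|\partial_z\av{(G(z)-M(z))A}\bigr|\prec\frac{\Lambda}{\sqrt Ns}.
\]
We integrate from $s=1$, where \eqref{eq:weakav} applies, down to $s=\eta$. This gives $|\av{(G(z)-M(z))A}|\prec\Lambda/\sqrt N$ for $z\in\{z_1,\bar z_1\}$. Together with \eqref{eq:lip}, we obtain
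\[
 |\av{(G_1-G_1^*)A}|\prec\eta+\Lambda/\sqrt N=\eta\Psi .
\]
By the resolvent identity and cyclicity of the trace,
\[
 (z_1-z_2)\av{G_1AG_2}=\av{(G_1-G_1^*)A}+(\bar z_1-z_2)\av{G_1^*AG_2}.
\]
The last trace is $\Op(\Psi)$ because $\bar z_1$ and $z_2$ lie in the same half-plane. Both $\eta$ and $|\bar z_1-z_2|$ are at most $|z_1-z_2|$, so $|\av{G_1AG_2}|\prec\Psi$.

Hence \eqref{eq:GAGD} holds in all cases. The choice $D=S^{(a)}$ and \eqref{eq:S} give the first bound in \eqref{eq:step1}. The second follows from $\cS[G_2A^*G_1]=\cS[G_1^*AG_2^*]^*$.

\medskip\noindent
\textbf{Step 2.} We show that
\begin{equation}\label{eq:step2}
 |\av{G_1^2AG_2A^*}|+|\av{G_1AG_2^2A^*}|\prec\frac{\Lambda^2\theta^{1/3}}{\eta}.
\end{equation}
Take $K=G_1\widehat AG_2\widehat A^*G_1$ and $\vect{y}=\m'(z_1)$ in Lemma \ref{lem:loop}. Then $D=I$ by \eqref{eq:Lid}, and
\[
 \cR=\Tr\bigl(K_{[2,3]}Y\widehat A\bigr)+\Tr\bigl(\cS[G_1\widehat AG_2]K_{[2,3]}Y\bigr).
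\]
The chain $K_{[2,3]}$ is marked, and $\cS[G_1\widehat AG_2]$ is diagonal. The second bound in \eqref{eq:marked} and \eqref{eq:step1} thus yield
\[
 \eta|\cR|\prec\eta\sqrt{\frac N\eta}\,\frac{1+\Psi}{\sqrt N\Lambda}=\frac{2\sqrt\eta}{\Lambda}+\frac1{\sqrt{N\eta}}\le2\theta .
\]
Lemma \ref{lem:loop} with $\mathfrak{c}=0$ gives $\eta|\Tr K|\prec\theta^{1/3}$. Since $\Tr K=\Lambda^{-2}\av{G_1^2AG_2A^*}$, this bounds the first term in \eqref{eq:step2}. The second term is bounded in the same way, with $K=G_2\widehat A^*G_1\widehat AG_2$ and $\vect{y}=\m'(z_2)$.

\medskip\noindent
\textbf{Step 3.} Let $\sigma_i$ be the sign of $\im z_i$, and put
\[
 Q(s):=\av{G(E_1+\ii\sigma_1s)AG(E_2+\ii\sigma_2s)A^*}.
\]
For $s\ge N^{-\varepsilon}$ we have the deterministic bound $|Q(s)|\le s^{-2}\le N^{2\varepsilon}$. For $N^{-1+\varepsilon}\le s\le N^{-\varepsilon}$ we have $\sqrt s+(Ns)^{-1/2}\le2N^{-\varepsilon/2}$, so \eqref{eq:step2} gives $|Q'(s)|\prec N^{-\varepsilon/6}\Lambda^2/s$. Integrating in $s$ and absorbing the logarithm into $\prec$, we obtain \eqref{eq:master}.
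\end{proof}

\section{Proof of Auxiliary Results}

\subsection{Loop Estimate. Proof of Lemma \ref{lem:loop}}\label{sec:loop}
\begin{proof}[Proof of Lemma \ref{lem:loop}]
By \eqref{as:A} and \eqref{eq:m}, we have $\norm{Y}+\norm{D}\lesssim1$. Set $X:=\eta\Tr(KD)-\mathfrak{c}$ and $\cX:=|X|+\theta$.

\medskip\noindent
\textbf{Step 1. The loop equation.} Define
\[
 \underline{WK}:=WK+\sum_{j=1}^n\cS[K_{[1,j]}]K_{[j,n]},\qquad
 \mathcal{E}:=Y\cS[G(\zeta_1)-M(\zeta_1)]+\cS\bigl[(G(\zeta_n)-M(\zeta_n))Y\bigr].
\]
Equation \eqref{eq:VDE} says that $H-\zeta_1=W+M(\zeta_1)^{-1}+\cS[M(\zeta_1)]$. Insert this into $(H-\zeta_1)K=B_1K_{[2,n]}$, multiply by $Y$ and take the trace. Since $D=YM(\zeta_1)^{-1}-\cS[M(\zeta_n)Y]$, the result can be written as
\[
 \Tr(KD)=\cR+\Tr(K\mathcal{E})-\Tr(\underline{WK}\,Y).
\]
The matrix $\mathcal{E}$ is diagonal, and $\norm{\mathcal{E}}\prec(N\eta)^{-1}$ by \eqref{eq:locallaw} and \eqref{eq:S}. Thus $\eta|\Tr(K\mathcal{E})|\prec(N\eta)^{-1/2}$ by \eqref{eq:marked}. The assumption on $\cR$ now gives
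\begin{equation}\label{eq:X}
 X=-\eta\Tr(\underline{WK}\,Y)+\Op(\theta).
\end{equation}

\medskip\noindent
\textbf{Step 2. Integration by parts.} We view chains as holomorphic functions of all $N^2$ entries of $H$ near the Hermitian matrices, and write $\partial_{ab}$ for the derivative in $H_{ab}$. We view $\overline X=\eta\Tr(K^*D^*)-\overline{\mathfrak{c}}$ as such a function too, by reading $G(\zeta)^*$ as $G(\bar\zeta)$. Then
\begin{equation}\label{eq:deriv}
 \partial_{ab}K=-\sum_{j=1}^nK_{[1,j]}\vect{e}_a\vect{e}_b^*K_{[j,n]},\qquad
 \partial_{ab}X=-\sum_{j=1}^n\bigl(K_{[j,n]}\,\eta D\,K_{[1,j]}\bigr)_{ba}.
\end{equation}
The matrix $\eta D$ is a link of type (c). Hence $-\partial_{ab}X$ and $-\partial_{ab}\overline X$ are sums of $(b,a)$ entries of marked chains.

For fixed $a,b$, let $V$ be the matrix that agrees with $W$ at the positions $(a,b)$ and $(b,a)$ and vanishes elsewhere. For a function $f$ of $H$, put
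\[
 [f]_l:=\sup_{0\le s\le1}\ \max_{\partial_1,\dots,\partial_l\in\{\partial_{ab},\partial_{ba}\}}\bigl|(\partial_1\cdots\partial_lf)(H-sV)\bigr| .
\]
Let $T_{ab}:=\E W_{ab}^2$ for $a\ne b$ and $T_{aa}:=0$, so that $|T_{ab}|\le S_{ab}\lesssim N^{-1}$. In both symmetry classes,
\begin{equation}\label{eq:stein}
 \E[W_{ab}f]=\E\bigl[(S_{ab}\partial_{ba}+T_{ab}\partial_{ab})f\bigr]+\mathcal{O}\Bigl(\E\bigl[(|W_{ab}|^3+N^{-1}|W_{ab}|)\,[f]_2\bigr]\Bigr).
\end{equation}
To see this, expand $f$ to first order around $H-V$, which is independent of $W_{ab}$, and take the expectation. Then move the argument of the first derivatives back to $H$, which changes them by $\mathcal{O}(|W_{ab}|[f]_2)$.

Fix an integer $p\ge2$ and let $\Phi:=X^{p-1}\overline X^{\,p}$. Apply \eqref{eq:stein} to $f_{ab}:=(KY)_{ba}\Phi$ and sum over $a,b$. By \eqref{eq:deriv},
\[
 \sum_{a,b}S_{ab}\,\partial_{ba}(KY)_{ba}=-\sum_{j=1}^n\Tr\bigl(\cS[K_{[1,j]}]K_{[j,n]}Y\bigr),
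\]
which cancels the sum in the definition of $\underline{WK}$. Therefore
\begin{equation}\label{eq:three}
 \eta\,\E\bigl[\Tr(\underline{WK}\,Y)\Phi\bigr]=\E\,\Sigma_1+\E\,\Sigma_2+\mathcal{O}(\E\,\Sigma_3),
\end{equation}
where
\begin{gather*}
 \Sigma_1:=\eta\,\Phi\sum_{a,b}T_{ab}\,\partial_{ab}(KY)_{ba},\qquad
 \Sigma_2:=\eta\sum_{a,b}(KY)_{ba}(S_{ab}\partial_{ba}+T_{ab}\partial_{ab})\Phi,\\
 \Sigma_3:=\eta\sum_{a,b}\bigl(|W_{ab}|^3+N^{-1}|W_{ab}|\bigr)[f_{ab}]_2 .
\end{gather*}
For each $j$, at least one of $K_{[1,j]}$ and $K_{[j,n]}$ is marked. The Cauchy--Schwarz inequality, \eqref{eq:deriv} and Lemma \ref{lem:chain} give
\begin{align}
 |\Sigma_1|&\lesssim\frac\eta N\sum_{j=1}^n\fr{K_{[1,j]}}\fr{K_{[j,n]}}\,|X|^{2p-1}\prec\frac{\cX^{2p-1}}{\sqrt{N\eta}},\label{eq:S1}\\
 |\Sigma_2|&\lesssim\frac\eta N\fr{K}\Bigl(\sum_{a,b}|\partial_{ab}X|^2+|\partial_{ab}\overline X|^2\Bigr)^{1/2}|X|^{2p-2}\prec\frac{\cX^{2p-2}}{N\eta}.\label{eq:S2}
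\end{align}

\medskip\noindent
\textbf{Step 3. The remainder.} Let $G=G(\zeta)$ be one of the resolvents in a chain. Then
\begin{equation}\label{eq:pert}
 (H-sV-\zeta)^{-1}=G+G\,\Xi\,G,\qquad \Xi:=\sum_{l\ge0}sV(sGV)^l .
\end{equation}
The series involves only entries of $G$ with both indices in $\{a,b\}$. These are $\Op(1)$, while $\norm{V}\prec N^{-1/2}$ by \eqref{as:B}. So the series converges with very high probability. Its sum is supported on $\{a,b\}^2$ and satisfies $\sup_s\norm{\Xi}\prec N^{-1/2}$.

Consider an entry of a chain with both indices in $\{a,b\}$. Differentiate it at most twice using \eqref{eq:deriv}, evaluate at $H-sV$, and substitute \eqref{eq:pert}. The result is a sum of boundedly many products. Each factor is an entry of some $\Xi$ or an entry of a subchain evaluated at $H$, with indices in $\{a,b\}$. By \eqref{eq:anychain}, all factors are $\Op(1)$. Every link of the original chain lies in one of the factors. If that chain is marked, each product therefore contains an entry of a marked subchain.

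Applying this to the chains in $\partial_{ab}X$ and $\partial_{ba}X$, we find
\[
 [X]_1+[X]_2\prec1,\qquad [X]_0\le|X|+2|W_{ab}|[X]_1\prec\cX .
\]
The same bounds hold for $\overline X$. Applying it to $K$, we find
\[
 [K_{ba}]_0+[K_{ba}]_1+[K_{ba}]_2\prec\omega_{ab}:=\sum_{K'}\bigl(|K'_{aa}|+|K'_{bb}|+|K'_{ab}|+|K'_{ba}|\bigr),
\]
where $K'$ runs over the marked subchains of $K$. By \eqref{eq:marked} and $\eta\ge N^{-1}$,
\[
 \sum_{a,b}\omega_{ab}\le2N\sum_{K'}\Bigl(\sum_a|K'_{aa}|+\fr{K'}\Bigr)\prec\frac{N^{3/2}}{\sqrt\eta}.
\]
Since $Y$ is diagonal and bounded, the Leibniz rule yields
\begin{equation}\label{eq:S3}
 \Sigma_3\prec\frac{\eta}{N^{3/2}}\sum_{a,b}\omega_{ab}\sum_{l=1}^3\cX^{2p-l}\prec\sqrt\eta\,\sum_{l=1}^3\cX^{2p-l}.
\end{equation}

\medskip\noindent
\textbf{Step 4. Conclusion.} Multiply \eqref{eq:X} by $\Phi$, take the expectation, and use \eqref{eq:three}, \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:S3}. All random variables involved have polynomially bounded second moments, and $\cX\ge N^{-1/2}$. The exceptional events in $\prec$ are thus negligible, and for every $\xi>0$ we obtain
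\[
 \E\cX^{2p}\lesssim\E|X|^{2p}+\theta^{2p}\lesssim N^\xi\theta\sum_{l=1}^3\E\cX^{2p-l}.
\]
By H\"older's inequality, $\norm{\cX}_{L^{2p}}^l\lesssim N^\xi\theta$ for some $l\in\{1,2,3\}$. As $\theta\le2$, this implies $\norm{\cX}_{L^{2p}}\lesssim N^\xi\theta^{1/3}$. Since $p$ and $\xi$ are arbitrary, Markov's inequality gives $|X|\prec\theta^{1/3}$.
\end{proof}

\subsection{Absolute Values. Proof of Lemma \ref{lem:abs}}\label{sec:abs}
\begin{proof}[Proof of Lemma \ref{lem:abs}]
Let $z=E\pm\ii\eta\in\D_\kappa$ with $\eta\ge N^{-1+\varepsilon}$, and let $r$ be as in \eqref{eq:r}. Put $P(x):=\im G(x+\ii\eta)\ge0$. We claim that
\begin{equation}\label{eq:absG}
 |G(z)|\le r^{-1}I+4J(z),\qquad J(z):=\int_{E-r}^{E+r}\frac{P(x)}{|x-z|}\,\dd x .
\end{equation}
It suffices to check this at each eigenvalue $\lambda$ of $H$, and we may assume that $|\lambda-z|<r$. Then the domain of integration contains an interval of length $\eta$ on which $|x-\lambda|\le\eta$. On this interval $\eta/((\lambda-x)^2+\eta^2)\ge1/(2\eta)$ and $|x-z|\le2|\lambda-z|$, which proves \eqref{eq:absG}.

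We have $\int_{E-r}^{E+r}|x-z|^{-1}\dd x\lesssim\log N$. Hence \eqref{as:C} and the isotropic law \eqref{eq:locallaw} on $\D_{\kappa/2}$ give $\av{\vect{x},J(z)\vect{x}}\prec\norm{\vect{x}}_2^2$. This proves (i). Summing over the columns of a deterministic matrix $B$, we also get
\begin{equation}\label{eq:JB}
 \av{B^*J(z)B}\prec\hs{B}^2 .
\end{equation}

For (ii), write $J_i:=J(z_i)$. For $R,R'\ge0$, the quantity $\av{RAR'A^*}$ is increasing in $R$ and in $R'$, and it is a non-negative quadratic form in $A$. By \eqref{eq:absG} and \eqref{eq:JB},
\[
 \av{|G_1|A|G_2|A^*}\prec1+\av{J_1AJ_2A^*}.
\]
For $|x-E_1|\le r$, let $A_x:=A-\mu_x(A)I$. This matrix is $x$-regular, and $\hs{A_x}\lesssim1$. By \eqref{eq:lip} with $\kappa/2$ in place of $\kappa$, we have $|\mu_x(A)|\lesssim|x-E_1|$. Therefore
\[
 \av{J_1AJ_2A^*}\lesssim\int_{E_1-r}^{E_1+r}\!\int_{E_2-r}^{E_2+r}\frac{\av{P(x)A_xP(y)A_x^*}}{|x-z_1||y-z_2|}\,\dd y\,\dd x+\int_{E_1-r}^{E_1+r}\frac{|x-E_1|^2}{|x-z_1|}\av{P(x)J_2}\,\dd x .
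\]
In the first integral, write each $P$ as $(G-G^*)/(2\ii)$ and use the hypothesis with $\kappa/2$. This shows that the integral is $\Op(\Lambda^2)$. In the second integral the fraction is at most one, and $\int_{\mathbb{R}}P(x)\,\dd x=\pi I$. That integral is thus at most $\pi\av{J_2}\prec1$.
\end{proof}

\subsection{Stability Operator. Proof of Lemma \ref{lem:stab}}\label{sec:stab}
\begin{proof}[Proof of Lemma \ref{lem:stab}]
In this proof, vectors carry the normalized norm $\norm{\vect{x}}:=N^{-1/2}\norm{\vect{x}}_2$. Write $\cL:=\cL_{z,z'}$, $\m_1:=\m(z)$, $\m_2:=\m(z')$ and $\vect{v}_i:=|\im\m_i|$. Define
\[
 \vect{q}:=|\m_1\m_2|^{1/2},\qquad \vect{w}:=\frac{(\vect{v}_1\vect{v}_2)^{1/2}}{\vect{q}},\qquad F_{ab}:=q_aS_{ab}q_b,\qquad U:=\diag\Bigl(\frac{\vect{q}^2}{\m_1\m_2}\Bigr).
\]
By \eqref{eq:m}, all entries of $\vect{q}$ and $\vect{w}$ are of order one. The matrix $U$ is unitary. The equation $\cL\vect{y}=\vect{d}$ is equivalent to
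\[
 (U-F)\vect{f}=\vect{g},\qquad \vect{f}:=\vect{y}/\vect{q},\quad \vect{g}:=\vect{q}\vect{d}.
\]
The imaginary part of \eqref{eq:VDE} gives $S\vect{v}_i<\vect{v}_i/|\m_i|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Fw}
 0\le F\vect{w}\le\vect{q}\bigl((S\vect{v}_1)(S\vect{v}_2)\bigr)^{1/2}<\vect{w}.
\end{equation}
The Schur test now gives $\norm{F}<1$, so $\cL$ is invertible. Since $\vect{y}=\m_1\m_2(\vect{d}+S\vect{y})$ and $\norm{S\vect{y}}_\infty\lesssim\norm{\vect{y}}$, the bound \eqref{eq:stab} will follow once we show that
\begin{equation}\label{eq:goal}
 \norm{\vect{f}}\lesssim\norm{\vect{d}}_\infty .
\end{equation}

We first show that $\vect{f}$ is close to a multiple of $\vect{w}$. Let $\delta:=(\norm{\vect{f}}\norm{\vect{g}})^{1/2}$. Since $\norm{\vect{g}}\le2\norm{\vect{f}}$, we have $\norm{\vect{g}}\lesssim\delta$. From $\norm{\vect{f}}-\norm{F\vect{f}}\le\norm{\vect{g}}$ and the inequality $1-t^{2L}\le L(1-t^2)$ on $[-1,1]$, we get
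\[
 \norm{\vect{f}}^2-\norm{F^L\vect{f}}^2\le L\bigl(\norm{\vect{f}}^2-\norm{F\vect{f}}^2\bigr)\le2L\delta^2 .
\]
On the other hand, $F^{2L}\vect{w}\le\vect{w}$ by \eqref{eq:Fw}, and $(F^{2L})_{ab}\gtrsim N^{-1}$ by \eqref{as:A}. With $\vect{h}:=\vect{f}/\vect{w}$ and $\alpha:=\av{\vect{h}}$, it follows that
\[
 \norm{\vect{f}}^2-\norm{F^L\vect{f}}^2\ge\frac1{2N}\sum_{a,b}(F^{2L})_{ab}\,w_aw_b\,|h_a-h_b|^2\gtrsim\norm{\vect{h}-\alpha\vect{1}}^2 .
\]
The last two displays give
\begin{equation}\label{eq:close}
 \norm{\vect{f}-\alpha\vect{w}}\lesssim\delta .
\end{equation}
It remains to bound $\alpha$.

\medskip\noindent
\textbf{Case 1.} Let $z,z'$ lie in the same half-plane. By \eqref{eq:m}, the argument of each $U_{aa}$ is bounded away from $2\pi\mathbb{Z}$, so $U_{aa}$ has distance of order one from $[0,1]$. By \eqref{eq:Fw}, every entry of $(U-F)\vect{w}$ then has modulus of order one. Using \eqref{eq:close}, we obtain
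\[
 |\alpha|\lesssim\norm{(U-F)\alpha\vect{w}}\lesssim\norm{\vect{g}}+\delta\lesssim\delta .
\]
Thus $\norm{\vect{f}}\lesssim\delta$, which means that $\norm{\vect{f}}\lesssim\norm{\vect{g}}$ and proves \eqref{eq:goal}. In particular, \eqref{eq:Lid} yields
\begin{equation}\label{eq:mlip}
 \norm{\m(z)-\m(z')}_\infty\lesssim|z-z'|\qquad\text{for $z,z'\in\D_\kappa$ in the same half-plane.}
\end{equation}
By continuity this extends to the boundary values on $\cI_\kappa$. If $B$ is $E$-regular, then $\av{\im M(z)B}=\av{(\im M(z)-\im M(E))B}$. This proves \eqref{eq:lip} for $\im z\ge0$, and $\im M(\bar z)=-\im M(z)$ covers the lower half-plane.

\medskip\noindent
\textbf{Case 2.} Let $z,z'$ lie in opposite half-planes, and let $\diag(\vect{d})$ be $(\re z)$-regular. The matrix $\cL$ equals its transpose, so \eqref{eq:Lid} gives
\[
 (z-z')\av{\vect{y}}=\av{(\m_1-\m_2)\vect{d}}=2\ii\av{(\im\m(z))\vect{d}}+\av{(\m(\bar z)-\m(z'))\vect{d}} .
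\]
By \eqref{eq:lip} and \eqref{eq:mlip}, the right-hand side is $\mathcal{O}\bigl((|\im z|+|\bar z-z'|)\norm{\vect{d}}_\infty\bigr)$. Both $|\im z|$ and $|\bar z-z'|$ are at most $|z-z'|$, so $|\av{\vect{y}}|\lesssim\norm{\vect{d}}_\infty$. By \eqref{eq:close}, we have $\av{\vect{y}}=\alpha\av{\vect{q}\vect{w}}+\mathcal{O}(\delta)$, where $\av{\vect{q}\vect{w}}\sim1$. Therefore
\[
 \norm{\vect{f}}\lesssim|\alpha|+\delta\lesssim\norm{\vect{d}}_\infty+\bigl(\norm{\vect{f}}\norm{\vect{d}}_\infty\bigr)^{1/2},
\]
and \eqref{eq:goal} follows.
\end{proof}

\end{document}
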